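\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\st}[2]{\medskip\noindent\textbf{#1.} \textsc{#2.}\ }
\newcommand{\pf}[2]{\medskip\noindent\textbf{#1.} \textit{#2.}\ }
\newcommand{\qed}{\hfill$\blacksquare$\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\MM}{\mathbb M}
\newcommand{\PP}{\mathbb P}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\mi}{\mu^{\rm in}}
\newcommand{\mo}{\mu^{\rm out}}

\title{Exact large deviation rule for Anosov flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every dissipative reversible transitive Anosov flow, the law of the volume contraction is computed up to a factor $1+o(1)$ on windows of bounded width, with no mixing or non-arithmeticity assumption. This gives the fluctuation theorem with its exact prefactor, and decides when the prefactor is $1$. For analytic flows the asymptotics hold in total variation.
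\end{abstract}

\section{Introduction and formalism}

The fluctuation theorem of Gallavotti and Cohen, [GC, Ga], was established for Anosov flows by Gentile, [Ge]. That result estimates logarithms of probabilities. Here, under the same hypotheses on the flow, we turn it into an asymptotic equality for the probabilities themselves.

Let $S_T$ be the volume contraction accumulated in a time $T$, let $P_T$ be its law in the stationary (SRB) state, and let $\sigma_+T$ be its mean. For the window $I=\sigma_+T[p-\delta,p+\delta]$, Theorem 3.6 of [Ge] takes the form
\begin{equation}\label{old}
p-\delta\le\lim_{T\to\infty}\frac1{\sigma_+T}\ln\frac{P_T(I)}{P_T(-I)}\le p+\delta .
\end{equation}
(In [Ge] time is counted by returns to a Markov section. We use the time of the flow, so that no statement depends on a section.) The simplest case of what we prove is
\begin{equation}\label{new}
\lim_{T\to\infty}\frac{P_T([a-\delta,a+\delta])}{P_T([-a-\delta,-a+\delta])}=e^a
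\qquad\text{for all }a\in\R,\ \delta>0 .
\end{equation}
This holds unless the contraction rate comes from a closed $1$-form with commensurable periods, which we call the lattice case. For $a$ of order $T$ a prefactor appears. In the lattice case, which contains the standard thermostatted particle driven by a single electromotive force, the prefactor can oscillate with $a$. We compute it in all cases.

Most later work on the fluctuation theorem stays on the scale of \eqref{old}; see [MV] and the survey [CJPS]. Shrinking windows are treated in [PoS], for diffeomorphisms and under a Diophantine condition. Finite time corrections for maps are discussed in [GZG]. The results closest to ours concern general observables.

Waddington, [W], gave the exact asymptotics on bounded windows for \emph{flow independent} observables. This condition excludes the lattice case and all non-mixing flows. Petkov and Stoyanov, [PeS], point out that the argument of [W] covers only observables constant along stable leaves, and uses an unproved Tauberian statement. Their own theorem allows exponentially small windows. It keeps both restrictions on the observable and adds geometric conditions on the flow. Constancy along stable leaves is not a harmless reduction, because adding a coboundary changes the prefactor. Dolgopyat and N\'andori, [DN], treat all arithmetic cases for mixing flows, but only for deviations of order $\sqrt T$.

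We remove all these restrictions for bounded windows (Theorem 3.4), and deduce the exact fluctuation theorem (Theorem 3.5). For analytic flows, and many smooth ones, we replace windows by arbitrary Borel sets (Theorem 3.7); this goes beyond the formula of [W] in the flow independent case too. Theorem 3.9 shows that the prefactor, the error $o(1)$ and the extra hypothesis in Theorem 3.7 are all unavoidable. On shrinking windows we obtain only the sharp lower bound, so the theorem of [PeS] is not contained in ours.

The use of a closed subgroup of $\R^2$ to describe the arithmetic is taken from [DN]. The Fourier analysis of a two-dimensional renewal measure follows the tradition of [NS, La, BL]. The passage to total variation combines the stationarity of the SRB measure with the stratification method of [DLS].

The rest of this section and \S2 fix the formalism. The results are stated in \S3 and proved in \S4, except for their optimality, which is the subject of \S5. Three technical points are left to the appendices.

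\medskip
Let $M$ be a compact connected $C^\infty$ Riemannian manifold, and $f^t$ the flow of a $C^\infty$ vector field $X$ without zeros.

\st{1.1}{Definition} \emph{The flow is \textsl{Anosov} if there is a continuous invariant splitting $TM=\R X\oplus E^s\oplus E^u$ such that $Df^t|E^s$ and $Df^{-t}|E^u$ contract exponentially as $t\to+\infty$. It is \textsl{transitive} if it has a dense orbit.}

\medskip
All flows below are transitive and Anosov. Such a flow is topologically mixing if and only if the periods of its closed orbits do not lie in a discrete subgroup of $\R$, [FH].

\st{1.2}{Proposition} \emph{There are a mixing two-sided subshift of finite type $(\Sigma,\vartheta)$, a H\"older function $r>0$ on $\Sigma$, and a H\"older map $\rho$ from the suspension space $\{(\bx,u):0\le u\le r(\bx)\}/(\bx,r(\bx))\sim(\vartheta\bx,0)$ onto $M$, which carries the suspension flow to $f^t$. There is a closed nowhere dense set $\Delta\subset M$ such that a point whose orbit avoids $\Delta$ has a single preimage, and a periodic orbit which meets $\Delta$ lies in $\Delta$.}

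\medskip
See [Bo] and [BR]; $\Delta$ is the set swept by the boundaries of a Markov family.

\st{1.3}{Proposition} \emph{Let $F:M\to\R^d$ be H\"older, and let $H\subset\R^d$ be a closed subgroup containing the integrals of $F$ over all periodic orbits. Then there is a H\"older map $\Theta:M\to\R^d/H$ with $\Theta(f^tx)=\Theta(x)+\int_0^tF(f^sx)\,ds$. The analogous statement holds on one-sided mixing subshifts of finite type. If $H=\{0\}$ and $F$ is $C^\infty$, then $\Theta$ is $C^\infty$.}

\medskip
This is Liv\v sic's theorem, [Li]; the last assertion is in [LMM]. By transitivity a continuous solution $\Theta$ is unique up to a constant.

\section{Equilibrium states and periodic orbits}

Put $\sigma=-\operatorname{div}X$ and $S_T(x)=\int_0^T\sigma(f^tx)\,dt=-\ln\det Df^T(x)$. Let $J^u_t$, $J^s_t$ be the jacobians of $Df^t$ on $E^u$, $E^s$, and set $\phi^u=-\frac d{dt}\ln J^u_t|_{t=0}$, $\phi^s=\frac d{dt}\ln J^s_t|_{t=0}$. Define
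\[
\lambda(\beta)=\sup_\mu\Big\{h(\mu)+\int(\phi^u-\beta\sigma)\,d\mu\Big\},\qquad \eta_\beta=(\beta,\lambda(\beta)),
\]
where $\mu$ runs over the invariant probability measures and $h(\mu)$ is the entropy of $f^1$. On $\Sigma$ let
\[
\Phi(\bx)=\int_0^{r(\bx)}\phi^u(\rho(\bx,u))\,du,\qquad V(\bx)=\big(S_{r(\bx)}(\rho(\bx,0)),\,r(\bx)\big)\in\R^2 .
\]
Let $\nu$ be the Gibbs state of $\Phi$, and $\bar r=\int r\,d\nu$. The \textsl{SRB measure} is $\mu_+=\bar r^{-1}\rho_*(\nu\times du)$. We set $\sigma_+=\int\sigma\,d\mu_+$, and denote by $P_T$ the law of $S_T$ under $\mu_+$.

\st{2.1}{Proposition} \emph{The measure $\mu_+$ is invariant, ergodic and of full support. The function $\lambda$ is real analytic, with $\lambda(0)=0$ and $\lambda'(0)=-\sigma_+$. The potential $\Phi-\eta_\beta\cdot V$ has zero pressure on $\Sigma$. If $\sigma$ is not cohomologous to a constant, then $\lambda''>0$ everywhere, and $(S_T-\sigma_+T)/\sqrt T$ is asymptotically normal under $\mu_+$, with positive variance.}

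\medskip
These facts are in [BR], [PP, Ch.~4 and 6] and [Ra].

\st{2.2}{Definition} \emph{For a periodic orbit $\gamma$ let $\ell(\gamma)$ be its period and $S(\gamma)$ the integral of $\sigma$ over it. Let $G\subset\R^2$ be the closed subgroup generated by the vectors $(S(\gamma),\ell(\gamma))$. The flow is \textsl{lattice} if the numbers $S(\gamma)$ lie in a discrete subgroup of $\R$.}

\medskip
Let $G^\perp=\{\xi\in\R^2:\xi\cdot G\subset2\pi\Z\}$. Flow independence in the sense of [W] means $G=\R^2$. By Proposition 1.3 there is a H\"older map $\Theta:M\to\R^2/G$ with
\begin{equation}\label{theta}
\Theta(f^tx)=\Theta(x)+(S_t(x),t).
\end{equation}

\st{2.3}{Lemma} \emph{There is a H\"older map $W:\Sigma\to\R^2$ such that $Z=V-W\circ\vartheta+W$ takes its values in $G$ and depends only on the coordinates $\bx_k$, $k\ge0$. The sums $Z_n=\sum_{k<n}Z\circ\vartheta^k$, evaluated at the points with $\vartheta^n\bx=\bx$, generate a dense subgroup of $G$.}

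\medskip
The proof is in Appendix A1.

\section{Reversible dissipative systems and results}

\st{3.1}{Definition} \emph{The flow is \textsl{dissipative} if $\sigma_+>0$. It is \textsl{reversible} if there is an isometric involution $\iota$ of $M$ with $\iota f^t=f^{-t}\iota$.}

\medskip
For a reversible flow $\sigma\circ\iota=-\sigma$ and $\phi^u\circ\iota=\phi^s$. Hence $S_T(\iota f^Tx)=-S_T(x)$ and $S(\iota\gamma)=-S(\gamma)$.

\st{3.2}{Lemma} \emph{Let the flow be reversible. Then $\lambda(\beta)=\lambda(1-\beta)$, and the flow is dissipative if and only if $S(\gamma)\ne0$ for some $\gamma$. In that case:}
\begin{enumerate}
\item[(a)] \emph{$\lambda''>0$, the group $G$ contains non-zero vectors $(h,0)$ and $(0,\tau)$, $\R^2/G$ is compact, and $G^\perp$ is discrete;}
\item[(b)] \emph{$G\supset\R\times\{0\}$ if and only if the flow is non-lattice, and $G\supset\{0\}\times\R$ if and only if it is mixing;}
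\item[(c)] \emph{the flow is lattice if and only if $\sigma=\alpha(X)$ for a smooth closed $1$-form $\alpha$ whose periods lie in a discrete subgroup of $\R$. In particular it is non-lattice if $H^1(M;\R)=0$.}
\end{enumerate}

\pf{3.3}{Proof of Lemma 3.2} The angles between $X$, $E^s$ and $E^u$ are bounded away from zero, so $\int\sigma\,d\mu=\int(\phi^u-\phi^s)\,d\mu$ for invariant $\mu$. Thus $\lambda(\beta)$ is the supremum of $h(\mu)+(1-\beta)\int\phi^ud\mu+\beta\int\phi^sd\mu$. The map $\mu\mapsto\iota_*\mu$ preserves the entropy and exchanges the two integrals, which gives the symmetry.

If all $S(\gamma)$ vanish, $\sigma$ is a coboundary and $\sigma_+=0$. If $S(\gamma)\neq0$, the averages of $\sigma$ on $\gamma$ and $\iota\gamma$ differ. Then $\lambda''>0$, and $\lambda(0)=\lambda(1)$ forces $\lambda'(0)<0$. Moreover $G$ contains $(2S(\gamma),0)$ and $(0,2\ell(\gamma))$, and (a) follows.

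If $G\not\supset\R\times\{0\}$, by duality there is $(b,\omega)\in G^\perp$ with $b\ne0$. The group $G$ is invariant under $(s,t)\mapsto(-s,t)$, so $(2b,0)\in G^\perp$ and the flow is lattice. The converse is clear, and the second half of (b) is proved in the same way.

If all $S(\gamma)$ are in $h\Z$, Proposition 1.3 gives $\theta:M\to\R/h\Z$ with $X\theta=\sigma$. Take a smooth $\theta_0$ uniformly close to $\theta$. Then $\theta-\theta_0$ lifts to a real function whose derivative along the flow is smooth. So it is smooth, and we take $\alpha=d\theta$. The converse is clear. \qed

From now on the flow is dissipative and reversible. By Lemma 3.2, $-\lambda'/\sigma_+$ is a decreasing diffeomorphism of $\R$ onto an interval $(-p^*,p^*)$, with $p^*>1$. Given $a$ and $T$ with $|a|<p^*\sigma_+T$, define $p$, $\beta$, $\zeta(p)$ and $N_T(a)$ by
\[
a=p\,\sigma_+T=-T\lambda'(\beta),\qquad \zeta(p)=-\beta p\sigma_+-\lambda(\beta),\qquad
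N_T(a)=\frac{e^{-T\zeta(p)}}{\sqrt{2\pi T\lambda''(\beta)}} .
\]
Changing $a$ into $-a$ changes $\beta$ into $1-\beta$. So $p=0$ corresponds to $\beta=1/2$, and
\begin{equation}\label{sym}
N_T(a)=e^aN_T(-a).
\end{equation}
In the statements below, $o(1)$ and $O(1)$ refer to $T\to\infty$. They are \emph{uniform in $a$ for $|p|\le p_0$}, where $p_0<p^*$ is arbitrary. We denote by $m_G$ the Haar measure of $G$ with mean density $1$ in $\R^2$.

\st{3.4}{Theorem (Local large deviation rule)} \emph{There are Radon measures $\Lambda_{\beta,T}$ on $\R$, of full support and vaguely continuous in $(\beta,T)\in\R^2$, such that for all $\chi\in C_c(\R)$}
\begin{equation}\label{local}
\int\chi(s-a)\,P_T(ds)=N_T(a)\Big[\int\chi(s-a)\,e^{\beta(s-a)}\Lambda_{\beta,T}(ds)+o(1)\Big].
\end{equation}
\emph{They are determined by two finite measures $\mi_\beta$, $\mo_\beta$ of full support on $M$: for $\psi\in C_c(\R^2)$,}
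\begin{equation}\label{Lambda}
\int dT\int\Lambda_{\beta,T}(ds)\,\psi(s,T)=\iint\mi_\beta(dx)\,\mo_\beta(dy)\int_Gm_G(dg)\,\psi\big(g+\Theta(y)-\Theta(x)\big).
\end{equation}
\emph{In particular $\Lambda_{\beta,T}$ is periodic in $s$ and in $T$, and it does not depend on $T$ if the flow is mixing. Its mass per unit length $A(\beta,T)>0$ satisfies, for each $\beta$,}
\begin{equation}\label{gen}
\int e^{-\beta S_T}d\mu_+=e^{T\lambda(\beta)}\big(A(\beta,T)+o(1)\big).
\end{equation}
\emph{If the flow is non-lattice, then $\Lambda_{\beta,T}(ds)=A(\beta,T)\,ds$.}

\medskip
The measures $\mi_\beta$ and $\mo_\beta$ are written explicitly in \eqref{inout}. They describe the two ends of a trajectory which performs the fluctuation.

For a \textsl{window} $\chi$, that is, a non-zero function $\chi\ge0$ in $C_c(\R)$, put
\[
Q_T(\chi,a)=\frac{\int\chi(s-a)\,P_T(ds)}{\int\chi(-s-a)\,e^{-s}P_T(ds)} .
\]
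This ratio would be identically $1$ if $P_T(ds)=e^sP_T(-ds)$ held exactly, as it does when $\mu_+$ is replaced by the volume, [ES]. Let $\check\Lambda$ be the image of $\Lambda$ under $s\mapsto-s$.

\st{3.5}{Theorem (Exact fluctuation theorem)} \emph{For every dissipative reversible transitive Anosov flow and every window $\chi$,}
\begin{equation}\label{Q}
Q_T(\chi,a)=\frac{\int\chi(s-a)\,e^{\beta s}\,\Lambda_{\beta,T}(ds)}{\int\chi(s-a)\,e^{\beta s}\,\check\Lambda_{1-\beta,T}(ds)}+o(1).
\end{equation}
\emph{For fixed $\delta>0$ and $I=[a-\delta,a+\delta]$ one has $P_T(I)/P_T(-I)=e^{a+O(1)}$. If the flow is non-lattice, the main term in \eqref{Q} is $C(p,T)=A(\beta,T)/A(1-\beta,T)$, and}
\begin{equation}\label{int}
\frac{P_T(I)}{P_T(-I)}=e^a\,C(p,T)\,\frac{\beta^{-1}\sinh\beta\delta}{(1-\beta)^{-1}\sinh(1-\beta)\delta}\,\big(1+o(1)\big).
\end{equation}
\emph{In particular, for a non-lattice flow this ratio is $e^a(1+o(1))$ whenever $a=o(T)$.}

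\medskip
The last assertion contains \eqref{new}. Cutting a window of width $2\delta\sigma_+T$ into pieces of bounded width, one recovers the bounds \eqref{old}, with an error $O(1/T)$.

\st{3.6}{Definition} \emph{The flow is \textsl{regular} if}
\begin{enumerate}
\item[(R1)] \emph{$M$, its metric and $X$ are real analytic; or}
\item[(R2)] \emph{it is mixing, and $\{t:\sigma(f^tx)=c\}$ has zero Lebesgue measure for all $x\in M$, $c\in\R$.}
\end{enumerate}

\st{3.7}{Theorem (Fluctuation theorem for densities)} \emph{Let the flow be regular and fix $L>0$. Then the measures $\Lambda_{\beta,T}$ are absolutely continuous, and uniformly over all Borel sets $B\subset[a-L,a+L]$}
\begin{equation}\label{tv}
P_T(B)=N_T(a)\Big[\int_Be^{\beta(s-a)}\Lambda_{\beta,T}(ds)+o(1)\Big].
\end{equation}
\emph{Under} (R1), \emph{$P_T$ is absolutely continuous for every $T>0$. If the flow is non-lattice, and $\pi_T$ is the density of the absolutely continuous part of $P_T$, then}
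\begin{equation}\label{dens}
e^{-(a+s)}\frac{\pi_T(a+s)}{\pi_T(-a-s)}-C(p,T)\longrightarrow0\quad\text{\emph{in measure on }}|s|\le L ,
\end{equation}
\emph{and $P_T(B)\ge(1-o(1))\,N_T(a)A(\beta,T)\int_Be^{\beta(s-a)}ds$ uniformly in $B$, however small $B$ is.}

\st{3.8}{Example} Let $Y$ be a closed oriented surface of curvature $-1$, and $E$ a closed, non-exact $1$-form on $Y$, regarded also as a vector field. The Gaussian thermostat, [BGM, Wo], is the flow
\[
\dot q=v,\qquad\nabla_vv=E-\langle E,v\rangle v
\]
on the unit tangent bundle $M$. With the Sasaki metric it is reversed by $\iota(q,v)=(q,-v)$, and $\sigma=\langle E,v\rangle$.

For $E$ small in $C^1$, structural stability shows that the flow is transitive and Anosov, and that the $S(\gamma)$ generate the group of periods of $E$. So the flow is dissipative. It is lattice exactly when the periods of $E$ are commensurable. It is mixing: otherwise Proposition 1.3, with $F=1$, would give a cohomology class positive on all periodic orbits, whereas $\iota\gamma$ is homologous to $-\gamma$. If $E$ is harmonic, the flow is regular.

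\medskip
Passing to another $\iota$-invariant metric changes $\sigma$ by a coboundary. It leaves $\mu_+$, $\lambda$ and $G$ unchanged.

\st{3.9}{Theorem (Optimality)}
\begin{enumerate}
\item[(a)] \emph{Fix a flow and $p\in(-p^*,p^*)$. One has $Q_T(\chi,p\sigma_+T)\to1$ for every window and every $\iota$-invariant metric if and only if $p=0$ and the flow is non-lattice.}
\item[(b)] \emph{Let $\chi(s)=\max\{1-|s|,0\}$ and $\varepsilon(T)\to0$. There are a mixing non-lattice flow and an $\iota$-invariant metric such that $\sup_{|a|\le1}|Q_T(\chi,a)-1|>\varepsilon(T)$ for arbitrarily large $T$.}
\item[(c)] \emph{There is a mixing non-lattice $C^\infty$ flow for which \eqref{tv} fails.}
\end{enumerate}

\section{Proof of the fluctuation theorem}

We say that $z_j=(a_j,T_j)$ \textsl{tends to} $(\beta,z)$ if $T_j\to\infty$, $a_j=-T_j\lambda'(\beta_j)$ with $\beta_j\to\beta$, and $z_j\to z$ modulo $G$. Since $\R^2/G$ is compact, every sequence with $T_j\to\infty$ and $|p_j|\le p_0$ has a subsequence of this kind. So the uniform statements of \S3 can be checked along such sequences. Also, every pair $(\beta,z)$ is a limit: take $z_j\in z+G$ at bounded distance from $j\,(-\lambda'(\beta),1)$.

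Everything will be deduced from the following renewal theorem.

\st{4.1}{Proposition} \emph{There are finite measures $\kappa^\pm_\beta$ on $\Sigma$, of full support and weakly continuous in $\beta$, with the following property. If $z_j$ tends to $(\beta,z)$ and $\Psi\in C_c(\Sigma\times\Sigma\times\R^2)$, then}
\begin{multline}\label{ren}
\sqrt{2\pi T_j\lambda''(\beta_j)}\;\sum_{n\ge0}\int e^{-\eta_{\beta_j}\cdot Z_n(\bx)}\,\Psi\big(\bx,\vartheta^n\bx,Z_n(\bx)-z_j\big)\,\nu(d\bx)\\
\longrightarrow\iint\kappa_\beta^-(d\bx)\,\kappa^+_\beta(d\by)\int_Gm_G(dg)\,\Psi(\bx,\by,g-z).
\end{multline}
\emph{On the sets determined by the coordinates of index $k\ge0$ one has $\kappa^+_\beta\ll\nu$.}

\medskip
The proof is in Appendix A2. We transfer the result to the flow, keeping track of both ends of the trajectory.

\st{4.2}{Proposition} \emph{There are Radon measures $\MM_{\beta,T}$ on $M\times M\times\R$ such that, for $z=(a,T)$, the measure}
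\[
\PP_{\beta,z}(F)=\int F(x,y,s-a)\,e^{\beta(s-a)}\,\MM_{\beta,T}(dx,dy,ds)
\]
\emph{depends vaguely continuously on $\beta$ and on the class of $z$ modulo $G$, and the following hold.}
\begin{enumerate}
\item[(a)] \emph{Let $z_j$ tend to $(\beta,z)$. Let $\PP_j$ be the law of $(x,f^{T_j}x,S_{T_j}(x)-a_j)$ under $\mu_+$, divided by $N_{T_j}(a_j)$. Then $\PP_j\to\PP_{\beta,z}$ vaguely.}
\item[(b)] \emph{The measure $\MM_{\beta,T}(dx,dy,ds)\,dT$ is obtained by integrating, against $\mi_\beta(dx)\,\mo_\beta(dy)$, the translate of $m_G$ by $\Theta(y)-\Theta(x)$ in the variables $(s,T)$.}
\item[(c)] \emph{For $T>0$ the support of $\MM_{\beta,T}$ contains all the triples $(x,f^Tx,S_T(x))$.}
\end{enumerate}

\pf{4.3}{Proof of Proposition 4.2} Extend $W$ by $W(\bx,u)=W(\bx)+(S_u(\rho(\bx,0)),u)$. If the suspension flow carries $(\bx,u)$ to $(\vartheta^n\bx,v)$ in time $T$, then
\begin{equation}\label{split}
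\big(S_T(\rho(\bx,u)),T\big)=Z_n(\bx)+W(\vartheta^n\bx,v)-W(\bx,u).
\end{equation}
For $F\in C_c(M\times M\times\R)$ and $z=(z^{(1)},z^{(2)})$ define
\[
\Psi_F(\bx,\by,z)=\frac1{\bar r}\int du\;e^{-\eta_\beta\cdot D}\,F\big(\rho(\bx,u),\rho(\by,v),z^{(1)}+D^{(1)}\big),
\qquad D=W(\by,v)-W(\bx,u).
\]
Here $v=u+W^{(2)}(\bx)-W^{(2)}(\by)-z^{(2)}$ is the solution of $z^{(2)}+D^{(2)}=0$. The integral is over those $u\in[0,r(\bx))$ for which $v\in[0,r(\by))$. This is an interval whose ends vary continuously. So $\Psi_F$ is continuous, also in $\beta$, and has compact support. By \eqref{split} and the definition of $\mu_+$, for $T>0$,
\begin{equation}\label{exact}
\int F(x,f^Tx,S_T-a)\,e^{-\beta S_T-T\lambda(\beta)}\,d\mu_+
=\sum_{n\ge0}\int e^{-\eta_\beta\cdot Z_n}\,\Psi_F\big(\bx,\vartheta^n\bx,Z_n-(a,T)\big)\,d\nu .
\end{equation}
Set
\begin{equation}\label{M}
\MM_{\beta,T}(F)=\iint\kappa_\beta^-(d\bx)\,\kappa^+_\beta(d\by)\int_Gm_G(dg)\,\Psi_F\big(\bx,\by,g-(0,T)\big).
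\end{equation}
Replacing $F$ by $F(x,y,s-a)$ replaces $(0,T)$ by $(a,T)$ in \eqref{M}. This gives the continuity and the $G$-periodicity of $\PP_{\beta,z}$.

Apply \eqref{ren} to \eqref{exact}, with $e^{\beta_js}F$ in place of $F$. The corresponding functions $\Psi$ converge uniformly, with supports in a fixed compact set. Since $e^{\beta a+T\lambda(\beta)}=e^{-T\zeta(p)}$, we get (a).

For (b), define
\begin{equation}\label{inout}
\mi_\beta=\bar r^{-1}\rho_*\big(e^{\eta_\beta\cdot W(\bx,u)}\kappa_\beta^-(d\bx)\,du\big),\qquad
\mo_\beta=\rho_*\big(e^{-\eta_\beta\cdot W(\by,v)}\kappa_\beta^+(d\by)\,dv\big).
\end{equation}
In \eqref{M} one has $(s,T)=g+D$. When integrating over $T$ we can therefore take $v$ as the variable, with $dT=dv$. It remains to identify $D$ modulo $G$. We have $W(\bx,r(\bx))-W(\vartheta\bx,0)=Z(\bx)\in G$, so $W$ modulo $G$ is continuous on the suspension space. It satisfies the equation \eqref{theta}, and hence differs from $\Theta\circ\rho$ by a constant. This proves (b).

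Finally let $F\ge0$ be positive at some $(x,f^Tx,S_T(x))$. As $\mu_+$ has full support, \eqref{exact} is positive for $a=0$. Hence $\Psi_F(\bx,\by,g-(0,T))>0$ for some $\bx,\by\in\Sigma$ and $g\in G$. The three measures in \eqref{M} have full support, so $\MM_{\beta,T}(F)>0$. \qed

So far reversibility has served only to ensure that $\sigma$ is not cohomologous to a constant, which makes $\lambda''$ positive and $\R^2/G$ compact. The same proof gives Proposition 4.2 for any H\"older observable with this property, and any Gibbs state on a basic hyperbolic set.

\pf{4.4}{Proof of Theorems 3.4 and 3.5} Let $\Lambda_{\beta,T}$ be the $s$-marginal of $\MM_{\beta,T}$. Then \eqref{local} and \eqref{Lambda} follow from (a) and (b) above. The $G$-periodicity and Lemma 3.2 give the assertions on the dependence on $s$ and $T$. Formula \eqref{gen} is proved in Appendix A3.

By (c), the support of $\Lambda_{\beta,T}$ contains $S_{T+n\tau}(M)$ for all large $n$, where $(0,\tau)\in G$ and $\tau>0$. The set $S_{T+n\tau}(M)$ is an interval, because $M$ is connected. It is symmetric about $0$, by reversibility. It contains the mean $\sigma_+(T+n\tau)$. These intervals exhaust $\R$, so the support is full. By compactness of $\R^2/G$, for a window $\chi$ the main term in the bracket of \eqref{local} then lies between two positive constants.

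Now apply \eqref{local} at $a$ to $\chi$, and at $-a$ to the function $\chi(-s)e^{-s}$. With \eqref{sym} this gives \eqref{Q}. The indicator of $[-\delta,\delta]$ lies between two windows, so $P_T(\pm I)/N_T(\pm a)$ stays between two positive constants. Hence $P_T(I)/P_T(-I)=e^{a+O(1)}$.

In the non-lattice case the two windows can be taken arbitrarily close in $L^1$. This gives
\[
P_T(I)=2N_T(a)\,A(\beta,T)\,\beta^{-1}\sinh(\beta\delta)\,(1+o(1)),
\]
and \eqref{int} follows. If $a=o(T)$, then $\beta\to1/2$. Also $C(p,T)\to1$, because $A$ is continuous, positive and periodic in $T$. \qed

To reach arbitrary Borel sets we slide the interval of observation along the orbit. Fix a smooth probability density $\varpi$ supported in $[0,1]$. Denote by $\bar\PP$ the $s$-marginal of a Radon measure $\PP$ on $M\times M\times\R$. Call $\PP$ \textsl{stationary} if, for all $\chi\in C_c(\R)$,
\begin{equation}\label{stat}
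\bar\PP(\chi)=\int\PP(dx,dy,ds)\int dt\,\varpi(t)\,\chi\big(s+S_t(y)-S_t(x)\big).
\end{equation}
Call $\PP$ \textsl{non-degenerate} if, for $\PP$-almost every $(x,y,s)$,
\[
d_{x,y}(t):=\sigma(f^ty)-\sigma(f^tx)\ne0\quad\text{for almost every }t .
\]

\st{4.5}{Lemma} \emph{Let $\PP_j\to\PP$ vaguely, with all $\PP_j$ stationary. Then $\PP$ is stationary. If $\PP$ is non-degenerate, then $\bar\PP$ is absolutely continuous and $\bar\PP_j\to\bar\PP$ in total variation on bounded intervals.}

\pf{4.6}{Proof of Lemma 4.5} The inner integral in \eqref{stat} is a continuous function of $(x,y,s)$ with compact support, so $\PP$ is stationary.

Let $\Gamma:\R\to[0,1]$ be smooth, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. Define $\bar\PP^\epsilon\le\bar\PP$ by inserting the factor $\Gamma(d_{x,y}(t)/\epsilon)$ in \eqref{stat}. Define $\bar\PP_j^\epsilon\le\bar\PP_j$ in the same way. Then $\bar\PP_j^\epsilon\to\bar\PP^\epsilon$ vaguely.

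The $t$-derivative of the argument of $\chi$ is $d_{x,y}(t)$, and $|d_{x,y}|\ge\epsilon$ where the inserted factor is non-zero. So we can integrate by parts in $t$. For smooth $\chi$ supported in $[-L,L]$ we find
\[
|\bar\PP^\epsilon_j(\chi')|+|\bar\PP^\epsilon_j(\chi'')|\le K_\epsilon\,\|\chi\|_\infty\,\bar\PP_j\big([-L-2\|\sigma\|_\infty,\,L+2\|\sigma\|_\infty]\big).
\]
The right side is bounded in $j$. Hence the $\bar\PP_j^\epsilon$ have densities which, on bounded intervals, are uniformly bounded and uniformly Lipschitz. By the Arzel\`a--Ascoli theorem these densities converge locally uniformly to a density of $\bar\PP^\epsilon$.

The positive remainders $\bar\PP_j-\bar\PP_j^\epsilon$ converge vaguely to $\bar\PP-\bar\PP^\epsilon$. By non-degeneracy and dominated convergence, the mass of the latter on a compact interval tends to $0$ with $\epsilon$. Let $j\to\infty$, and then $\epsilon\to0$. \qed

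\st{4.7}{Lemma} \emph{If the flow is regular, all the measures $\MM_{\beta,T}$ are non-degenerate.}

\pf{4.8}{Proof of Lemma 4.7} Assume (R2). Then $\MM_{\beta,T}$ does not depend on $T$. By Proposition 4.2(b) it gives no mass to a set of pairs $(x,y)$ which is null for $\mi_\beta\times\mo_\beta$. By \eqref{inout}, $\mo_\beta$ is absolutely continuous along the orbits. So $\mo_\beta\{y:\sigma(f^ty)=c\}=0$ for all $t$ and $c$, and Fubini's theorem concludes.

Assume (R1). Then $d_{x,y}$ is analytic. If it vanishes on a set of positive measure, then $S_t(y)=S_t(x)$ for all $t$. For $y=\rho(\by,v)$ this implies that $\by$ belongs to
\[
B_x=\Big\{\by\in\Sigma:\ \sup_{t\ge0}|S_t(\rho(\by,0))-S_t(x)|<\infty\Big\}.
\]
In \eqref{M} the variable $\by$ is integrated against $\kappa^+_\beta$, independently of $x=\rho(\bx,u)$. So it is enough to show that $\kappa^+_\beta(B_x)=0$ for each $x$.

By the central limit theorem, $\mu_+\{y:|S_t(y)-S_t(x)|\le K\}\to0$ as $t\to\infty$, for every $K$. Hence $\nu(B_x)=0$. By \eqref{split}, $B_x$ is determined by the coordinates of index $k\ge0$. The last assertion of Proposition 4.1 now applies. \qed

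\pf{4.9}{Proof of Theorem 3.7} The measures $\PP_j$ of Proposition 4.2 are stationary, because $\mu_+$ is invariant and
\[
S_T(f^tx)=S_T(x)+S_t(f^Tx)-S_t(x).
\]
Every $\PP_{\beta,z}$ is a limit of such measures, so it is stationary too. It is non-degenerate by Lemma 4.7. Apply Lemma 4.5 to the two sequences $\PP_j$ and $\PP_{\beta_j,z_j}$, which have the same limit. This gives \eqref{tv} and the absolute continuity of $\Lambda_{\beta,T}$.

In the non-lattice case, \eqref{tv} says that $\pi_T(a+s)/N_T(a)-A(\beta,T)e^{\beta s}\to0$ in $L^1([-L,L])$. The same statement at $-a$, with \eqref{sym}, gives \eqref{dens}. Moreover $\MM_{\beta,T}$ is invariant under translations of $s$. So, for $z=(a,T)$, we have $\bar\PP_{\beta,z}^\epsilon=A_\epsilon e^{\beta s}ds$, with $A_\epsilon\to A(\beta,T)$ as $\epsilon\to0$. The uniform convergence found in 4.6 gives $\bar\PP_j\ge\bar\PP_j^\epsilon\ge(A_\epsilon-o(1))e^{\beta s}ds$ on $[-L,L]$. This is the lower bound.

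Finally assume (R1) and fix $T>0$. The measure $P_T$ is the image of $\mu_+\times\varpi\,dt$ under $(x,t)\mapsto S_T(f^tx)$, which is analytic in $t$. The set of $x$ for which this is constant in $t$ is closed and invariant. If it had positive measure it would be all of $M$, and $S_T$ would be constant. This is impossible, since $S_T$ has positive mean and symmetric range. So $P_T$ is absolutely continuous. \qed

\section{Proof of optimality}

\pf{5.1}{Proof of Theorem 3.9(a)} The ``if'' part is in Theorem 3.5. For the converse, let $w=w\circ\iota$ be smooth, and rescale the metric conformally so that the volume is multiplied by $e^w$. Then $S_T(x)$ becomes $S_T(x)+w(x)-w(f^Tx)$. By Proposition 4.2(a), the new measure $\Lambda^w_{\beta,T}$ is the image of $e^{\beta(w(y)-w(x))}\MM_{\beta,T}$ under $(x,y,s)\mapsto s+w(x)-w(y)$.

Let $(b,0)\in G^\perp$ and $u=e^{i(b,0)\cdot\Theta}$. By Proposition 4.2(b), the mean value of $e^{ibs}$ for the periodic measure $\Lambda^w_{\beta,T}(ds)\,dT$ is
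\begin{equation}\label{coef}
c^w_\beta(b)=\int\bar u\,e^{-(\beta-ib)w}\,d\mi_\beta\int u\,e^{(\beta-ib)w}\,d\mo_\beta .
\end{equation}

Suppose that $Q_T(\chi,p\sigma_+T)\to1$ for all $\chi$ and $w$. Fix $T_0$, and let $T\to\infty$ along a subsequence of $T_0+n\tau$ on which $p\sigma_+T$ converges modulo $h$, with $h,\tau$ as in Lemma 3.2(a). Since $\chi$ is arbitrary, \eqref{Q} gives $\Lambda^w_{\beta,T_0}=\check\Lambda^w_{1-\beta,T_0}$. As $T_0$ is arbitrary too,
\begin{equation}\label{nec}
c^w_\beta(b)=\overline{c^w_{1-\beta}(b)}
\end{equation}
for all smooth invariant $w$, and then for their bounded pointwise limits.

We take $b$ with $(b/2,0)\in G^\perp$, so that $u=u_0^2$ with $u_0=e^{i(b/2,0)\cdot\Theta}$. By reversibility $u_0\circ\iota/u_0$ is invariant under the flow, hence constant. The constant is $\pm1$, because $\iota$ is an involution. Therefore $u\circ\iota=u$. So we can choose disjoint non-empty $\iota$-invariant open sets $B,B'$, on each of which $u$ stays at distance less than $1$ from one of its values. For $w=t(1_B-1_{B'})$, formula \eqref{coef} reads
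\[
c^w_\beta(b)=\sum_{k=-2}^2\gamma_k\,e^{k(\beta-ib)t},
\]
with coefficients $\gamma_k$ independent of $t$. Here $\gamma_2=\int_{B'}\bar u\,d\mi_\beta\int_Bu\,d\mo_\beta\ne0$, since both measures have full support. Likewise $\gamma_{-2}\ne0$.

For $b=0$ this expression is of exact order $e^{2|\beta|t}$ as $t\to+\infty$. So \eqref{nec} forces $|\beta|=|1-\beta|$, that is, $p=0$. If the flow is lattice we can also take $b\ne0$. Then $e^{-t}c^w_{1/2}(b)=\gamma_2e^{-2ibt}+o(1)$ is not real for suitable large $t$. This contradicts \eqref{nec}. \qed

\pf{5.2}{Proof of Theorem 3.9(b)} We use Example 3.8. The parameters are the pairs $(E,w)$, with $E\ne0$ a small harmonic form and $w=w\circ\iota$ in $C^\infty(M)$. They form a Baire space, in which the non-lattice parameters are residual. Put $\Delta_T=\sup_{|a|\le1}|Q_T(\chi,a)-1|$.

The forms $E$ whose group of periods is $h\Z$, with $0<h\le1$, are dense. Fix one of them. By 5.1 there are $b\neq0$ and a smooth $w_0$ with $c^{w_0}_{1/2}(b)\notin\R$. The expression \eqref{coef} is analytic along lines in $w$. So $c^w_{1/2}(b)\notin\R$ for a dense set of $w$.

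For such $w$, consider the $h$-periodic function
\[
a\mapsto\int\chi(s-a)\,e^{(s-a)/2}\,(\Lambda^w_{1/2}-\check\Lambda^w_{1/2})(ds).
\]
It has a non-zero Fourier coefficient, because $\int\chi(s)e^{ks}ds=(2k^{-1}\sinh(k/2))^2$ does not vanish for $\operatorname{Re}k=1/2$. By \eqref{Q}, $\liminf\Delta_T>0$. We have shown that this holds on a dense set of parameters.

The measure $\mu_+$ depends weakly continuously on the flow, [BR, \S5]. So for fixed $T$ the quantity $\Delta_T$ is continuous in $(E,w)$ wherever the denominators are positive. Therefore, for each $n$, the parameters with $\Delta_T>\varepsilon(T)$ for some $T>n$ contain an open dense set. The intersection of these sets contains a non-lattice parameter. \qed

\pf{5.3}{Proof of Theorem 3.9(c)} In Example 3.8 take $E$ with incommensurable periods and vanishing on a disc $U\subset Y$. Then $G=\R^2$ and $\MM_{\beta,T}=\mi_\beta\times\mo_\beta\times ds$. If both ends of a trajectory lie over $U$, then $S_T$ belongs to the countable group of periods of $E$. By Proposition 4.2(a), this happens together with $|S_T-a|<1$ with probability at least a positive constant times $N_T(a)$. So \eqref{tv} fails for a countable set $B$. \qed

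\appendix
\renewcommand{\thesection}{A\arabic{section}}

\section{Proof of Lemma 2.3}

Let $G'$ be the closed group generated by the sums of $V$ over the periodic orbits of $\vartheta$. Each such sum is an integer multiple of some $(S(\gamma),\ell(\gamma))$, so $G'\subset G$. If $\gamma$ is not contained in $\Delta$, by Proposition 1.2 it lifts to a periodic orbit with the same period. Its vector is then in $G'$.

Now let $\gamma$ be arbitrary, with period $\ell$, and let $y\in\gamma$. The points homoclinic to $\gamma$ are dense, [FH], so we can choose one, $x$, outside $\Delta$. There are $t_\pm$ such that $d(f^{t_\pm+t}x,f^ty)\to0$ exponentially as $t\to\pm\infty$. For $m\in\{n,n+1\}$ consider the orbit segment from $f^{t_--n\ell}x$ to $f^{t_++m\ell}x$. Its ends are exponentially close in $n$.

By the closing lemma, [FH], this segment is shadowed at exponentially small distance by a closed orbit, possibly run several times. Since the length of the segment is $O(n)$, the vector of the closed orbit differs by $o(1)$ from the integral of $(\sigma,1)$ over the segment. For large $n$ the closed orbit passes near $x$, hence outside $\Delta$, so its vector is in $G'$. The difference of the vectors for $m=n+1$ and $m=n$ tends to $(S(\gamma),\ell)$. Thus $G'=G$.

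By Sinai's lemma, [PP, Prop.~1.2], $V$ is cohomologous, through a H\"older function, to a H\"older function $V^+$ on the one-sided shift $\Sigma^+$. By Proposition 1.3, $V^+$ modulo $G$ is the coboundary of a H\"older map $\Sigma^+\to\R^2/G$. This map lifts to a H\"older map into $\R^2$: use a smooth local section of $\R^2\to\R^2/G$ on each cylinder of a fine enough partition. Subtracting the coboundary of the lift from $V^+$ gives $Z$. Periodic sums are unchanged by these operations. \qed

\section{The renewal theorem}

We prove Proposition 4.1. Let $L$ be the transfer operator of $(\Sigma^+,\vartheta,\nu)$, so that $\int F\cdot H\circ\vartheta\,d\nu=\int LF\cdot H\,d\nu$. For $\eta\in\mathbb C^2$ put $L_\eta F=L(e^{-\eta\cdot Z}F)$. These operators act on a space of H\"older functions and depend holomorphically on $\eta$. We use two facts from [PP, Theorems 2.2 and 4.5, Prop.~4.6].

\begin{enumerate}
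\item[(i)] The pressure of $\Phi-\eta_\beta\cdot V$ is zero, so $L_{\eta_\beta}$ has the simple eigenvalue $1$, and the rest of its spectrum lies in a smaller disc. The eigenprojection is $F\mapsto\varrho_\beta(F)h_\beta$, with $h_\beta>0$ and $\varrho_\beta$ a measure of full support. The measure $\nu_\beta=h_\beta\varrho_\beta$ is the Gibbs state of that potential. The eigenvalue $\theta(\eta)$ and the projection continue holomorphically near $\eta_\beta$, with $\nabla\theta(\eta_\beta)=-\int Z\,d\nu_\beta$.
\item[(ii)] For $\xi\in\R^2$, the number $1$ is in the spectrum of $L_{\eta_\beta-i\xi}$ only if all the periodic sums of $\xi\cdot Z$ are in $2\pi\Z$. By Lemma 2.3 this means $\xi\in G^\perp$.
\end{enumerate}
Since $Z$ takes its values in $G$, we also have $L_{\eta-i\xi}=L_\eta$ for $\xi\in G^\perp$.

\pf{A2.1}{The boundary measures} Let $F,H$ be functions on $\Sigma$ which depend only on the coordinates with $|k|\le l$. The conditional expectation of $F$ given the coordinates of index $k\ge0$ is $F^+=L^l(F\circ\vartheta^l)$. For $n\ge l$,
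\[
\int F\cdot H\circ\vartheta^n\,e^{-\eta\cdot Z_n}\,d\nu=\int H\circ\vartheta^l\,e^{-\eta\cdot Z_l}\,L_\eta^{n-l}F^+\,d\nu .
\]
With $\bar r_\beta=\int r\,d\nu_\beta$, define
\[
\kappa^-_\beta(F)=\varrho_\beta(F^+),\qquad
\kappa^+_\beta(H)=\bar r_\beta^{-1}\int H\circ\vartheta^l\,e^{-\eta_\beta\cdot Z_l}\,h_\beta\,d\nu .
\]
These do not depend on $l$, because $L1=1$ and $L_{\eta_\beta}h_\beta=h_\beta$. They are positive on non-empty cylinders and continuous in $\beta$. So they define measures of full support. On functions of the coordinates of index $k\ge0$ one has $\kappa_\beta^+=\bar r_\beta^{-1}h_\beta\,\nu$.

Put
\[
R(\eta)=\int H\circ\vartheta^l\,e^{-\eta\cdot Z_l}\,(1-L_\eta)^{-1}F^+\,d\nu .
\]
By (ii), $R$ is holomorphic near $\eta_\beta-i\xi$ for $\xi\notin G^\perp$. Write $\eta=(k,t)$. Since $\partial_t\theta(\eta_\beta)=-\bar r_\beta\neq0$, near $\eta_\beta$ the equation $\theta=1$ is equivalent to $t=\lambda(k)$, with $\lambda$ continued analytically. Hence, near $\eta_\beta$,
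\begin{equation}\label{pole}
R(k,t)=\frac{c(k)}{t-\lambda(k)}+R_0(k,t),\qquad c(\beta)=\kappa^-_\beta(F)\,\kappa^+_\beta(H),
\end{equation}
with $c$ and $R_0$ holomorphic.

\pf{A2.2}{Fourier inversion} Let $\Psi=F(\bx)H(\by)\psi(z)$, where $\hat\psi(\xi)=\int\psi(z)e^{-i\xi\cdot z}dz$ is in $C_c^\infty(\R^2)$. Call $U_j$ the sum over $n$ in \eqref{ren}. It converges absolutely, because $\psi$ decays rapidly, $Z_n^{(2)}\ge n\min r-K$, and $\int e^{-\eta_{\beta_j}\cdot Z_n}d\nu$ is bounded. The terms with $n<l$ are $O(T_j^{-1})$.

Insert the factor $e^{-\epsilon Z^{(2)}_n}$, which makes the pressure negative, and sum the geometric series. By dominated convergence,
\[
U_j=\lim_{\epsilon\downarrow0}\frac1{4\pi^2}\int\hat\psi(\xi)\,e^{-i\xi\cdot z_j}\,R\big(\eta_{\beta_j}+(0,\epsilon)-i\xi\big)\,d\xi+O(T_j^{-1}).
\]
The support of $\hat\psi$ contains finitely many points of $G^\perp$. Use a smooth partition of unity to separate small neighbourhoods of them. Away from these points the amplitude is smooth, uniformly for large $j$ and small $\epsilon$. Integration by parts then gives a contribution $O(T_j^{-1})$. The same holds for the term $R_0$ near each of them.

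There remains the pole at each $\xi_0\in G^\perp$. Write $\xi=\xi_0+(b,\omega)$, and let $\hat\psi_0(b,\omega)$ be the localized piece of $\hat\psi$. The contribution is $e^{-i\xi_0\cdot z_j}I_j$, with
\[
I_j=\lim_{\epsilon\downarrow0}\frac1{4\pi^2}\iint\hat\psi_0(b,\omega)\,e^{-iba_j-i\omega T_j}\,\frac{c(\beta_j-ib)}{\epsilon-i\omega-\delta_j(b)}\,d\omega\,db,
\]
\[
\delta_j(b)=\lambda(\beta_j-ib)-\lambda(\beta_j)=ib\,\frac{a_j}{T_j}-\frac12\lambda''(\beta_j)\,b^2+O(|b|^3).
\]
If the neighbourhood is small, $\operatorname{Re}\delta_j(b)\le-c_0b^2$ on it, for some $c_0>0$. So the reciprocal of the denominator equals $\int_0^\infty e^{(\delta_j+i\omega-\epsilon)t}dt$.

The function $\tilde\psi(b,t)=\frac1{2\pi}\int\hat\psi_0(b,\omega)e^{i\omega t}d\omega$ decays rapidly in $t$, uniformly in $b$. Integrating over $\omega$ and letting $\epsilon\to0$, we get
\[
I_j=\frac1{2\pi}\int db\;c(\beta_j-ib)\int_{-T_j}^\infty dt\;e^{(T_j+t)\delta_j(b)-iba_j}\,\tilde\psi(b,t).
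\]
The range $t<-T_j/2$ contributes $O(T_j^{-1})$. In the remaining range put $b=b'/\sqrt{T_j}$. The integrand is bounded by $Ke^{-c_0b'^2/2}(1+t^2)^{-1}$, and it converges to $c(\beta)\,e^{-\lambda''(\beta)b'^2/2}\,\tilde\psi(0,t)$. Since $\int\tilde\psi(0,t)\,dt=\hat\psi(\xi_0)$, we obtain $\sqrt{2\pi T_j\lambda''(\beta_j)}\,I_j\to c(\beta)\hat\psi(\xi_0)$. Summing over $\xi_0$ and using Poisson's formula,
\[
\sqrt{2\pi T_j\lambda''(\beta_j)}\;U_j\to c(\beta)\sum_{\xi_0\in G^\perp}\hat\psi(\xi_0)\,e^{-i\xi_0\cdot z}=c(\beta)\int_G\psi(g-z)\,m_G(dg).
\]
By \eqref{pole} this is \eqref{ren} for the functions considered.

\pf{A2.3}{General test functions} We use the classical device of [Br, \S10.2]. Choose $\psi_1>0$ with $\hat\psi_1\in C_c^\infty$; for instance, convolve a Gaussian with the squared modulus of a non-zero function whose Fourier transform is in $C_c^\infty$. Let $F,H$ be indicators of cylinders. The two sides of \eqref{ren} then define positive measures on $\R^2$.

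Apply A2.2 to $\psi(z)=\psi_1(z)e^{i\xi\cdot z}$, for every $\xi$. By L\'evy's continuity theorem these measures, multiplied by $\psi_1$, converge weakly. So \eqref{ren} holds for $F(\bx)H(\by)\psi(z)$ with any $\psi\in C_c(\R^2)$. Every $\Psi\in C_c$ is a uniform limit of finite sums of such products, with supports in a fixed compact set. This completes the proof. \qed

\section{The generating function}

We prove \eqref{gen}. First we show that, locally uniformly in $\beta$,
\begin{equation}\label{ub}
\int e^{-\beta S_T}d\mu_+\le Ke^{T\lambda(\beta)} .
\end{equation}
Use \eqref{exact} with $F=1$. The function $\Psi_1$ is bounded, and it vanishes unless $|z^{(2)}|\le K$. Let $\mathcal C$ be a cylinder fixing the coordinates $0,\dots,n-1$. On $\mathcal C$ the oscillation of $Z_n$ is bounded, and the Gibbs property gives $\nu(\mathcal C)\,e^{-\eta_\beta\cdot Z_n}\le K\nu_\beta(\mathcal C)$. So \eqref{exact} is at most a constant times $\int\#\{n:|Z_n^{(2)}-T|\le K'\}\,d\nu_\beta$. This is bounded, which proves \eqref{ub}.

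Now fix $\beta_0$, and put $a_0=-T\lambda'(\beta_0)$ and $D_0=\lambda''(\beta_0)$. By \eqref{ub} at $\beta=\beta_0\pm T^{-1/2}$ and Markov's inequality, the measure $e^{-\beta_0s-T\lambda(\beta_0)}P_T(ds)$ gives mass $O(e^{-L})$ to the set $|s-a_0|>L\sqrt T$, uniformly in large $T$.

Take $h>0$ with $(h,0)\in G$, and a window $\chi$ with $\sum_{k\in\Z}\chi(s-kh)=1$. Then $\int\chi(s-kh)\,\Lambda_{\beta_0,T}(ds)=hA(\beta_0,T)$. For $a=kh$ with $|a-a_0|\le L\sqrt T$, apply \eqref{local} to $\chi(s)e^{-\beta_0s}$, and expand $\zeta$ to second order. This gives, uniformly in such $a$,
\[
\int\chi(s-a)\,e^{-\beta_0s-T\lambda(\beta_0)}P_T(ds)=\frac{e^{-(a-a_0)^2/2TD_0}}{\sqrt{2\pi TD_0}}\,\big(hA(\beta_0,T)+o(1)\big).
\]
The sum over $k$ is a Riemann sum for the Gaussian integral. Letting $T\to\infty$ and then $L\to\infty$ yields \eqref{gen}. \qed

\begin{thebibliography}{CJPS}
\bibitem[BL]{BL} M. Babillot, F. Ledrappier: Lalley's theorem on periodic orbits of hyperbolic flows, \emph{Ergodic Theory Dynam. Systems} \textbf{18}, 17--39 (1998).
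\bibitem[BGM]{BGM} F. Bonetto, G. Gentile, V. Mastropietro: Electric fields on a surface of constant negative curvature, \emph{Ergodic Theory Dynam. Systems} \textbf{20}, 681--696 (2000).
\bibitem[Bo]{Bo} R. Bowen: Symbolic dynamics for hyperbolic flows, \emph{Amer. J. Math.} \textbf{95}, 429--460 (1973).
\bibitem[BR]{BR} R. Bowen, D. Ruelle: The ergodic theory of Axiom A flows, \emph{Invent. Math.} \textbf{29}, 181--202 (1975).
\bibitem[Br]{Br} L. Breiman: \emph{Probability}, Addison--Wesley, Reading, 1968.
\bibitem[CJPS]{CJPS} N. Cuneo, V. Jak\v si\'c, C.-A. Pillet, A. Shirikyan: \emph{What is a Fluctuation Theorem?}, SpringerBriefs in Mathematical Physics \textbf{54}; arXiv:2602.11768.
\bibitem[DLS]{DLS} Yu. A. Davydov, M. A. Lifshits, N. V. Smorodina: \emph{Local Properties of Distributions of Stochastic Functionals}, Amer. Math. Soc., Providence, 1998.
\bibitem[DN]{DN} D. Dolgopyat, P. N\'andori: On mixing and the local central limit theorem for hyperbolic flows, \emph{Ergodic Theory Dynam. Systems} \textbf{40}, 142--174 (2020).
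\bibitem[ES]{ES} D. J. Evans, D. J. Searles: Equilibrium microstates which generate second law violating steady states, \emph{Phys. Rev. E} \textbf{50}, 1645--1648 (1994).
\bibitem[FH]{FH} T. Fisher, B. Hasselblatt: \emph{Hyperbolic Flows}, European Mathematical Society, 2019.
\bibitem[Ga]{Ga} G. Gallavotti: Reversible Anosov diffeomorphisms and large deviations, \emph{Math. Phys. Electron. J.} \textbf{1}, 1--12 (1995).
\bibitem[GC]{GC} G. Gallavotti, E. G. D. Cohen: Dynamical ensembles in stationary states, \emph{J. Stat. Phys.} \textbf{80}, 931--970 (1995).
\bibitem[Ge]{Ge} G. Gentile: Large deviation rule for Anosov flows, \emph{Forum Math.} \textbf{10}, 89--118 (1998); arXiv:chao-dyn/9603008.
\bibitem[GZG]{GZG} A. Giuliani, F. Zamponi, G. Gallavotti: Fluctuation relation beyond linear response theory, \emph{J. Stat. Phys.} \textbf{119}, 909--944 (2005).
\bibitem[La]{La} S. P. Lalley: Distribution of periodic orbits of symbolic and Axiom A flows, \emph{Adv. Appl. Math.} \textbf{8}, 154--193 (1987).
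\bibitem[Li]{Li} A. N. Liv\v sic: Cohomology of dynamical systems, \emph{Math. USSR Izv.} \textbf{6}, 1278--1301 (1972).
\bibitem[LMM]{LMM} R. de la Llave, J. M. Marco, R. Moriy\'on: Canonical perturbation theory of Anosov systems and regularity results for the Liv\v sic cohomology equation, \emph{Ann. of Math.} \textbf{123}, 537--611 (1986).
\bibitem[MV]{MV} C. Maes, E. Verbitskiy: Large deviations and a fluctuation symmetry for chaotic homeomorphisms, \emph{Comm. Math. Phys.} \textbf{233}, 137--151 (2003).
\bibitem[NS]{NS} P. Ney, F. Spitzer: The Martin boundary for random walk, \emph{Trans. Amer. Math. Soc.} \textbf{121}, 116--132 (1966).
\bibitem[PP]{PP} W. Parry, M. Pollicott: \emph{Zeta Functions and the Periodic Orbit Structure of Hyperbolic Dynamics}, Ast\'erisque \textbf{187--188} (1990).
\bibitem[PeS]{PeS} V. Petkov, L. Stoyanov: Sharp large deviations for hyperbolic flows, \emph{Ann. Henri Poincar\'e} \textbf{21} (2020); arXiv:2002.11007.
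\bibitem[PoS]{PoS} M. Pollicott, R. Sharp: Large deviations, fluctuations and shrinking intervals, \emph{Comm. Math. Phys.} \textbf{290}, 321--334 (2009).
\bibitem[Ra]{Ra} M. Ratner: The central limit theorem for geodesic flows on $n$-dimensional manifolds of negative curvature, \emph{Israel J. Math.} \textbf{16}, 181--197 (1973).
\bibitem[W]{W} S. Waddington: Large deviation asymptotics for Anosov flows, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{13}, 445--484 (1996).
\bibitem[Wo]{Wo} M. P. Wojtkowski: Magnetic flows and Gaussian thermostats on manifolds of negative curvature, \emph{Fund. Math.} \textbf{163}, 177--191 (2000).
\end{thebibliography}

\end{document}
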